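\documentclass[10pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts,hyperref}

\title{The sharp rate in the quantitative Steinhaus theorem for compact Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dens}{dens}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $m$ be the largest density of a measurable subset of $\R^n$, $n\ge2$, without unit distances, and let $M$ be a compact Riemannian manifold of dimension $n$. We show that any $N$ distances can be avoided by a subset of $M$ of normalized measure at least $c\,m^N$, where $c>0$ depends only on $M$. Conversely, if the distances are small and consecutive ones are separated by a large ratio, which does not depend on $N$, then a set avoiding them has measure at most $(m+\varepsilon)^N$. For compact rank-one symmetric spaces, the infimum of the extremal measure over all choices of $N$ distances is asymptotic to a constant multiple of $m^N$.
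\end{abstract}

\maketitle

\section{Introduction}

\subsection{Steinhaus' theorem and forbidden distances}

A subset of a metric space \emph{avoids} a set $H$ of positive numbers if no two of its points are at a distance belonging to $H$. By a theorem of Steinhaus~\cite{Steinhaus}, a measurable subset of $\R^n$ that avoids arbitrarily small distances is a null set. Finitely many distances can always be avoided by a set of positive density, and one would like to know how large this density can be.

Write $m_H(\R^n)$ for the supremum of the upper densities of measurable sets avoiding $H$. Throughout the paper $n\ge2$ and
\[
m=m_{\{1\}}(\R^n).
\]
This constant is positive and does not increase with $n$. Ambrus, Csisz\'arik, Matolcsi, Varga, and Zs\'amboki~\cite{ACMVZ} proved that $m\le0.247$, and Davies~\cite{Davies} proved that $m\le(2+o(1))^{-n}$.

Bukh~\cite{Bukh} showed that $m_D(\R^n)\ge m^N$ whenever $|D|=N$, and that for fixed $N$ this bound is approached as the ratios between the distances tend to infinity. Another proof is due to DeCorte, Oliveira, and Vallentin~\cite{DOV}.

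Now let $M$ be a smooth, compact, connected Riemannian manifold without boundary, of dimension $n$, scaled to have diameter $1$. Let $\mu$ be its volume, normalized so that $\mu(M)=1$, and put
\[
m_H(M)=\sup\{\,\mu(A):\text{$A\subseteq M$ is measurable and avoids $H$}\,\}.
\]
Oliveira and Vallentin~\cite{OV} treated the rank-one symmetric spaces. They proved that $m_{\{d_1,\dots,d_N\}}(M)\le2^{-N}$ if $d_1$ is small and $d_{i+1}\le r(d_i)$, for a function $r$ that depends on $N$. They also showed that there need not be any decay in dimension one. On the sphere, Castro-Silva~\cite{CS} proved an analogue of Bukh's theorem, also for larger configurations: for fixed $N$, the quantity $m_{\{d_1,\dots,d_N\}}(S^n)$ is close to $\prod_i m_{\{d_i\}}(S^n)$ when each distance is small enough in terms of the preceding one.

\subsection{Quantitative statement}

In these results the number of distances is fixed before the spacing is chosen. They suggest two questions, the second of which makes precise Question~2 of~\cite{OV}.

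\begin{question}\label{q:base}
What is the correct base of the exponential decay on $M$? Is it reached with a spacing that does not depend on $N$?
\end{question}

\begin{question}\label{q:inf}
How does $\inf_{|D|=N}m_D(M)$ behave as $N\to\infty$?
\end{question}

Our answer requires neither a symmetry of $M$ nor a condition on the distances. For $0<t\le1$ let
\[
\omega(t)=\bigl(\log(2/t)\bigr)^{-3/2}.
\]

\begin{theorem}[Main result]\label{thm:main}
There is a constant $C$, depending only on $M$, such that for all $N\ge1$ and all $1=d_0\ge d_1>\dots>d_N>0$, the set $D=\{d_1,\dots,d_N\}$ satisfies
\begin{equation}\label{eq:main}
\exp\Bigl(-C\sum_{i=1}^N\omega(d_i)\Bigr)\le\frac{m_D(M)}{m^N}\le\exp\Bigl(C\sum_{i=1}^N\omega(d_i/d_{i-1})\Bigr)
\end{equation}
and also
\begin{equation}\label{eq:universal}
m_D(M)\ge m^N/C.
\end{equation}
\end{theorem}

Since $d_i\le d_i/d_{i-1}$, it follows that for every $\varepsilon\in(0,m)$ there is a $q>0$ such that, \emph{for all $N$},
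\[
(m-\varepsilon)^N\le m_D(M)\le(m+\varepsilon)^N\qquad\text{if $d_i\le q\,d_{i-1}$ for $i=1,\dots,N$.}
\]
This answers Question~\ref{q:base}. In particular $m_{\{d\}}(M)\to m$ as $d\to0$. The base $1/2$ of~\cite{OV} is thus replaced by the optimal one, which is less than $1/4$ and exponentially small in $n$.

The theorem also makes Bukh's result uniform in $N$. Cutting large cubes out of a subset of $\R^n$ and placing them in a flat torus, we get for all $d_1>\dots>d_N>0$ that
\[
m_{\{d_1,\dots,d_N\}}(\R^n)\le m^N\exp\Bigl(C\sum_{i=2}^N\omega(d_i/d_{i-1})\Bigr).
\]

The next result answers Question~\ref{q:inf}, and determines $\log m_H(M)$ up to constants for arbitrary $H$.

\begin{theorem}\label{thm:inf}
Let $a_N=\inf\{\,m_D(M):D\subseteq(0,1],\ |D|=N\,\}$. There are $c,C>0$, depending only on $M$, such that the following hold.
\begin{enumerate}
\item $c\,m^N\le a_N\le m^N$ for all $N$.
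\item If $M$ is a rank-one symmetric space, then $a_N/m^N$ is nonincreasing. So $a_N=(c_M+o(1))\,m^N$ for a constant $0<c_M\le1$.
\item If $H\subseteq(0,1]$ meets exactly $k$ of the intervals $(2^{-j-1},2^{-j}]$, $j\ge0$, then $e^{-Ck}\le m_H(M)\le Ce^{-ck}$.
\end{enumerate}
\end{theorem}

\subsection{Outline of the paper}

To pass between $M$ and $\R^n$ we need to know that $m$ is stable under small perturbations. Qualitative statements of this kind are due to Bukh~\cite{Bukh}; see also Cohen and Mani~\cite{CM}. In Section~\ref{sec:stab} we prove stability with error $O(\omega(\varepsilon))$. We do not claim that the exponent $3/2$ is optimal. What matters is that it exceeds~$1$, so that the errors are summable over dyadic scales.

Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:upper} the upper bound. The obstacle to uniformity in $N$ is that an additive error quickly exceeds $m^N$. We obtain multiplicative errors by an induction on scales, in which the induction hypothesis supplies a Frostman condition. This condition is then used as in the theorem of Mattila and Sj\"olin~\cite{MS} on distance sets; for related Steinhaus-type theorems for fractal sets see Pramanik and Raani~\cite{PR}. Theorem~\ref{thm:inf} is proved in Section~\ref{sec:inf}, and Section~\ref{sec:questions} lists some questions.

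The letters $c$ and $C$ denote positive constants that may change from line to line. They, the constants implied by $O(\cdot)$, and the meaning of ``small'' depend only on $M$, and in Section~\ref{sec:stab} only on $n$. We often use that $\omega$ is increasing and that, for fixed $a>0$, both $t^a$ and $\omega(t^a)$ are $O(\omega(t))$.

\section{Sets with few unit distances}\label{sec:stab}

Let $\sigma$ be the uniform probability measure on the unit sphere of $\R^n$, and let $\phi_\delta=\one_{B(0,\delta)}/|B(0,\delta)|$. A measurable set or function is \emph{periodic} if it is invariant under $L\Z^n$ for some integer $L\ge10$. We then regard it as living on the torus $\R^n/L\Z^n$; no constant will depend on $L$. Write $\dens A$ for the density of a periodic set, and put
\[
\Lambda(f,g)=L^{-n}\int_{\R^n/L\Z^n}\int f(x)g(x+z)\,d\sigma(z)\,dx,\qquad\Lambda(A)=\Lambda(\one_A,\one_A).
\]
For $0<\varepsilon<1$ define, with $A$ ranging over all periodic sets,
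\begin{align*}
F(\varepsilon)&=\sup\{\,\dens A:\Lambda(A)\le\varepsilon\,\},\\
G(\varepsilon)&=\sup\{\,\dens A:\text{$A$ avoids $[1-\varepsilon,1+\varepsilon]$}\,\}.
\end{align*}
Then $G(\varepsilon)\le m\le F(\varepsilon)$. For the second inequality, cut a large cube out of a nearly extremal set and repeat it with gaps of width $2$.

\begin{theorem}\label{thm:stab}
For $0<\varepsilon<1$ we have $F(\varepsilon)\le m+C\omega(\varepsilon)$ and $G(\varepsilon)\ge m-C\omega(\varepsilon)$.
\end{theorem}

The proof rests on two lemmas. The first is a version of Bukh's zooming-out lemma, with the full exponent $(n-1)/2$ in every dimension.

\begin{lemma}\label{lem:zoom}
Let $A$ be periodic, let $0<\delta,\eta\le1/2$, and let $Z=\{\one_A*\phi_\delta\ge\eta\}$. Then $\Lambda(Z)\le C\eta^{-C}\bigl(\Lambda(A)+\delta^{(n-1)/2}\bigr)$.
\end{lemma}

The second is a removal lemma for thick sets.

\begin{lemma}\label{lem:removal}
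Let $\delta$ be small and let $V$, $W$ be periodic sets with the same period, such that $W$ contains the $\delta$-neighborhood of $V$. If $\Lambda(W)\le\delta^{0.755(n-1)}$, then $\dens V\le G(c\delta)+C\delta^c$.
\end{lemma}

We deduce the theorem first. The use of two thresholds comes from Bukh's proof of his supersaturation lemma.

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Let $\varepsilon$ be small and $\Lambda(A)\le\varepsilon$. Define $\delta$ by $\varepsilon=\delta^{0.76(n-1)}$, put $f=\one_A*\phi_\delta$, and consider
\[
V=\{f\ge0.51\},\qquad W=\{f\ge0.505\},\qquad U=\{f\ge\eta\},
\]
where $\eta=\delta^{c_1}$ for a small constant $c_1>0$.

If $x,y\in W$, then
\[
\int\one_A(x+h)\one_A(y+h)\phi_\delta(h)\,dh\ge f(x)+f(y)-1\ge0.01.
\]
By translation invariance, $\Lambda(W)\le100\,\varepsilon$. Since $f$ is $(C/\delta)$-Lipschitz, $W$ contains the $c\delta$-neighborhood of $V$. So Lemma~\ref{lem:removal} applies with $c\delta$ in place of $\delta$. As $\delta\ge\varepsilon^{1.32}$, it gives $\dens V\le G(\varepsilon^2)+C\varepsilon^c$.

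If $c_1$ is small enough, Lemma~\ref{lem:zoom} gives $\Lambda(U)\le\delta^{0.494(n-1)}=\varepsilon^{0.65}$, whence $\dens U\le F(\varepsilon^{0.65})$.

Now $f\le\eta+0.51\cdot\one_U+0.49\cdot\one_V$, and the mean of $f$ is $\dens A$. Therefore
\[
F(\varepsilon)\le0.51\,F(\varepsilon^{0.65})+0.49\,G(\varepsilon^2)+C\varepsilon^c.
\]
Put $\Delta(\varepsilon)=F(\varepsilon)-G(\varepsilon^2)\in[0,1]$. Since $G(\varepsilon^2)\ge G(\varepsilon^{1.3})$, we get
\[
\Delta(\varepsilon)\le0.51\,\Delta(\varepsilon^{0.65})+C\varepsilon^c.
\]
As $0.51\cdot0.65^{-3/2}<0.98$, the function $\Gamma(t)=t^{3/2}\Delta(e^{-t})$ satisfies $\Gamma(t)\le0.98\,\Gamma(0.65\,t)+C$ for all large $t$. It is bounded on bounded intervals, and hence bounded. So $\Delta(\varepsilon)\le C\omega(\varepsilon)$, and both claims follow from $G(\varepsilon^2)\le m\le F(\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:zoom}]
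Tile the torus by cubes of side $\ell\in[\delta/2,\delta]$, and let $Z^*$ be the union of the cubes that meet $Z$. For such a cube $Q$, let $5Q$ be the concentric cube of side $5\ell$ and put $E_Q=A\cap5Q$. Then $|E_Q|\ge c\eta\ell^n$.

Let $\mathcal P$ be the space of polynomials of degree less than $n$. The Remez inequality of Brudnyi and Ganzburg~\cite{BG} states that $\sup_K|p|\le(4n|K|/|E|)^{\deg p}\sup_E|p|$ for a convex body $K$ and a subset $E$ of positive measure. Apply it to the part of $E_Q$ on which $p^2$ is at most twice its mean over $E_Q$. This gives
\begin{equation}\label{eq:remez}
\sup_{5Q}p^2\le C\eta^{-C}\ell^{-n}\int_{E_Q}p^2\qquad\text{for $p\in\mathcal P$.}
\end{equation}
There is a $p_Q\in\mathcal P$ such that $\int_{E_Q}p_Q\,p=\int_Qp$ for all $p\in\mathcal P$. Taking $p=p_Q$ and using~\eqref{eq:remez}, we see that $\sup_{5Q}|p_Q|\le C\eta^{-C}$. Put
\[
g=\sum_Qp_Q\one_{E_Q},\qquad h_Q=\one_Q-p_Q\one_{E_Q},\qquad h=\sum_Qh_Q=\one_{Z^*}-g.
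\]
Then $|g|\le C\eta^{-C}\one_A$, and $h_Q$ is supported in $5Q$ and orthogonal to $\mathcal P$.

We claim that, with $L^2$ norms normalized by the volume of the torus,
\begin{equation}\label{eq:h}
|\Lambda(h,u)|\le C\eta^{-C}\delta^{(n-1)/2}\|u\|_2\qquad\text{for all $u\in L^2$.}
\end{equation}
Write $\sigma*u=v_1+v_2$, where $v_1$ contains the frequencies $|\xi|\le1/\delta$. The standard estimate $|\hat\sigma(\xi)|\le C(1+|\xi|)^{-(n-1)/2}$ gives
\[
\|v_2\|_2+\delta^n\|\nabla^nv_1\|_2\le C\delta^{(n-1)/2}\|u\|_2.
\]
This bounds the contribution of $v_2$. For $v_1$, orthogonality to $\mathcal P$ and Poincar\'e's inequality give
\[
\Bigl|\int h_Qv_1\Bigr|\le C\|h_Q\|_{L^2(5Q)}\,\delta^n\|\nabla^nv_1\|_{L^2(5Q)}.
\]
The cubes $5Q$ have bounded overlap, so~\eqref{eq:h} follows by Cauchy--Schwarz.

Finally, $\Lambda(Z)\le\Lambda(Z^*)=\Lambda(g,g)+\Lambda(h,g)+\Lambda(h,\one_{Z^*})$. The first term is at most $C\eta^{-C}\Lambda(A)$, and~\eqref{eq:h} bounds the other two.
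\end{proof}

In the next proof, Fourier analysis at a coarse scale is combined with a count in thin slabs at a fine scale. This was suggested by the work of Cohen, Pohoata, and Zakharov~\cite{CPZ} on lower bounds for point--line incidences, which goes back to Roth's method for Heilbronn's triangle problem.

\begin{proof}[Proof of Lemma~\ref{lem:removal}]
All counting takes place on the torus. We start with an observation.
\medskip

\noindent{\it Claim.\enspace Fix $K\ge1$ and let $u$ be small, with $1/u$ an integer. Let $X$ be a set of centers of cubes of the grid of side $u$, and let $Y$ contain $B(x,(K+n)u)$ for all $x\in X$. Then the number of pairs $(x,y)\in X^2$ with $\bigl||x-y|-1\bigr|\le Ku$ is at most $C_Ku^{1-2n}L^n\Lambda(Y)$.}
\medskip

\noindent{\it Proof.}\enspace Take such a pair and a point $x'$ in the cube of $x$. The unit sphere around $x'$ passes within $(K+n/2)u$ of $y$, so it meets $B(y,(K+n)u)$ in a set of $\sigma$-measure at least $cu^{n-1}$. These balls have bounded overlap. Sum over $y$, integrate over $x'$, and sum over $x$.\hfill$\lhd$
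\medskip

Let $K$ be the constant in~\eqref{eq:slab} below, which depends only on $n$. Choose $w$ so that $1/w$ is a power of $2$ and $s=w^2$ satisfies $\delta/4<(K+2n)s\le\delta$. Call the grid cubes of side $s$ \emph{cells} and those of side $w$ \emph{blocks}.

Consider the graph on the cells that meet $V$, in which two cells are adjacent if they contain points at a distance in $[1-s,1+s]$. Take a maximal matching, and write its size as $\tau(L/s)^n$. Deleting the matched cells from $V$ leaves a set that avoids $[1-s,1+s]$, so $\dens V\le G(s)+2\tau$. It remains to prove that $\tau\le C\delta^c$, and we may assume $\tau>0$.

Orient each edge $e$ of the matching, and let $x_e$, $y_e$ be the centers of its cells. Then $|x_e-y_e|=1+O(s)$. Call a block \emph{heavy} if it contains at least $(\tau/4)(w/s)^n$ matched cells. The other blocks contain at most $(\tau/4)(L/s)^n$ matched cells in total. So at least three quarters of the edges have both cells in heavy blocks, and we keep only these edges. The \emph{type} of $e$ is the pair $(P,P')$ of blocks with $x_e\in P$ and $y_e\in P'$.

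We first bound the number $T$ of types that occur. The centers of the two blocks of a type are at distance $1+O(w)$. Matched cells lie in $W$, so $W$ has density at least $\tau/4$ in every heavy block. For a suitable constant $C'$, the set $Z=\{\one_W*\phi_{C'w}\ge c\tau\}$ therefore contains, around the centers of the heavy blocks, the balls required by the claim with $u=w$. Since $\Lambda(W)\le Cw^{(n-1)/2}$, the claim and Lemma~\ref{lem:zoom} give
\begin{equation}\label{eq:types}
T\le C\tau^{-C}w^{1-2n}\,w^{(n-1)/2}L^n.
\end{equation}

For each type $(P,P')$, let $\theta$ be the unit vector pointing from the center of $P$ to that of $P'$. Cut $P$ into at most $C/w$ slabs of thickness $s$ orthogonal to $\theta$. Put two edges $e$, $e'$ in the same \emph{class} if they have the same type and $x_e$, $x_{e'}$ lie in the same slab. In that case $y_e-x_e=\theta+O(w)$ and $|x_{e'}-x_e|=O(w)$, so
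\[
|y_e-x_{e'}|^2-|y_e-x_e|^2=-2(x_{e'}-x_e)\cdot(y_e-x_e)+|x_{e'}-x_e|^2=O(s).
\]
Hence, for a constant $K\ge1$,
\begin{equation}\label{eq:slab}
\bigl||y_e-x_{e'}|-1\bigr|\le Ks.
\end{equation}

There are at most $CT/w$ classes. By Cauchy--Schwarz and~\eqref{eq:types}, the number of ordered pairs $(e,e')$ in a common class is at least
\[
c\,\tau^2(L/s)^{2n}\,w/T\ge c\,\tau^Cw^{-2n-(n-1)/2}L^n.
\]
Distinct pairs $(e,e')$ give distinct pairs $(x_{e'},y_e)$. By~\eqref{eq:slab} and the claim with $u=s$ and $Y=W$, their number is at most $Cw^{2-4n}L^n\Lambda(W)$. Thus
\[
\delta^{0.755(n-1)}\ge\Lambda(W)\ge c\,\tau^Cw^{3(n-1)/2}\ge c\,\tau^C\delta^{0.75(n-1)},
\]
which gives $\tau\le C\delta^c$.
\end{proof}

We will need Theorem~\ref{thm:stab} in the following local form.

\begin{corollary}\label{cor:ball}
If $R\ge100$, $0<\varepsilon<1$, and $U\subseteq B(0,R+1)$ is measurable, then
\[
|U|\le\bigl(m+C\omega(\varepsilon)+CR^{-1/2}\bigr)|B(0,R)|+\frac1\varepsilon\iint\one_U(x)\one_U(x+z)\,d\sigma(z)\,dx.
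\]
\end{corollary}

\begin{proof}
Every periodic set satisfies $\dens A\le m+C\omega(\varepsilon)+\Lambda(A)/\varepsilon$, since this is trivial when $\Lambda(A)>\varepsilon$. Tile $\R^n$ by cubes $Q$ of side $\ell=\lceil\sqrt R\,\rceil$. Apply the inequality to $U\cap Q$ repeated with period $\ell+2$, multiply by $(\ell+2)^n$, and sum over the cubes that meet $B(0,R+1)$.
\end{proof}

\section{Constructions of large sets}\label{sec:lower}

We first record the geometry that we use. The function $\dist^2$ is smooth near the diagonal of $M\times M$ and vanishes on it to second order. By Taylor's formula, in normal coordinates at a point $p$,
\begin{equation}\label{eq:normal}
\dist(x,y)^2=\sum_{\alpha,\beta}g_{\alpha\beta}(x,y)(x_\alpha-y_\alpha)(x_\beta-y_\beta),
\end{equation}
where $(g_{\alpha\beta}(0,0))$ is the identity matrix and the $g_{\alpha\beta}$ are smooth, with each derivative bounded uniformly in $p$. In a ball of small radius $r$ around $p$, distances and Riemannian volumes therefore agree with the Euclidean ones up to a factor $1+O(r)$. Also $cr^n\le\mu(B(p,r))\le Cr^n$ for all $r\le2$.

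Say that $H$ is \emph{$\kappa$-avoidable} if there is a jointly measurable random subset of $M$ that avoids $H$ and contains each given point with probability at least $\kappa$. Then $m_H(M)\ge\kappa$ by Fubini's theorem. If $H$ is $\kappa$-avoidable and $H'$ is $\kappa'$-avoidable, then $H\cup H'$ is $\kappa\kappa'$-avoidable, as one sees by intersecting independent sets. This takes the place of the random translations in~\cite{Bukh}.

\begin{lemma}\label{lem:random}
There are $c_0,C>0$ such that, for $0<d\le1$, the interval $(d/2,d]$ is $c_0$-avoidable and the set $\{d\}$ is $me^{-C\omega(d)}$-avoidable.
\end{lemma}

\begin{proof}
We use a random partition in the style of Calinescu, Karloff, and Rabani~\cite{CKR}. Fix $r>0$, and let $p_1,p_2,\dots$ be independent points with law $\mu$. Let $j(x)$ be the first index with $\dist(x,p_j)\le r+d$, and put
\[
X_j=\{\,x:j(x)=j\text{ and }\dist(x,p_j)<r\,\}.
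\]
If $x\in X_j$ and $y\in X_{j'}$ with $j<j'$, then $\dist(y,p_j)>r+d$, so $\dist(x,y)>d$. A point $x$ lies in $\bigcup_jX_j$ with probability $\mu(B(x,r))/\mu(\overline B(x,r+d))$. Taking $r=d/4$ proves the first assertion, and hence also the second when $d$ is not small.

For small $d$ take $r=\sqrt d$. The probability above is then $1-O(\sqrt d)$. Let $C'$ be a large constant. By Theorem~\ref{thm:stab} there is a periodic set $E$ of density at least $m-C\omega(d)$ that avoids $[1-C'r,1+C'r]$. Let $t_1,t_2,\dots$ be independent and uniform in a period cube of $E$, and fix a Borel field of orthonormal frames on $M$. Keep a point of $X_j$ if its normal coordinates at $p_j$ lie in the dilate $d\cdot(E+t_j)$. By~\eqref{eq:normal}, the points kept avoid $d$. Each point of $M$ is kept with probability at least $(1-C\sqrt d)(m-C\omega(d))$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
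The lower bound in~\eqref{eq:main} follows by applying Lemma~\ref{lem:random} to each $d_i$.

For~\eqref{eq:universal}, fix an integer $k$ with $m^k\le c_0$, and let $D_j=D\cap(2^{-j-1},2^{-j}]$ for $j\ge0$. If $|D_j|\ge k$, then $D_j$ is $c_0$-avoidable and $c_0\ge m^{|D_j|}$. If $|D_j|<k$, we treat its elements one at a time. In both cases $D_j$ is $m^{|D_j|}e^{-Ck\omega(2^{-j})}$-avoidable. Since $\sum_j\omega(2^{-j})<\infty$, the product over $j$ is at least $m^N/C$.
\end{proof}

\section{A proof of the upper bound}\label{sec:upper}

The analytic input is the next lemma. It is a form of the Mattila--Sj\"olin theorem~\cite{MS} for perturbed distances (cf.~Iosevich, Mourgoglou, and Taylor~\cite{IMT}). Since we need uniform constants, we prove it at the end of the section.

\begin{lemma}\label{lem:ms}
There are $k\ge2$ and $\gamma,C>0$, depending only on $n$, with the following property. Let $R\ge4n$ and
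\[
\Omega=\{\,(x,y)\in B(0,2R)^2:1/4<|x-y|<4\,\}.
\]
Let $\rho\colon\Omega\to\R$ be smooth, and suppose that $\rho(x,y)-|x-y|$ and its derivatives of order at most $k$ are bounded by $\gamma$. Let $E\subseteq\overline B(0,R)$ be compact, with $\rho\ne1$ on $E^2\cap\Omega$. Let $f\ge0$ be bounded and measurable, vanish outside $E$, and satisfy
\begin{equation}\label{eq:frostman}
\int_{B(x,u)}f\le Ku^{n-1/4}\qquad\text{for all $x$ and all $0<u\le1$.}
\end{equation}
Then, for $0<t\le1/8$,
\[
\iint_{\{|\rho-1|\le t\}}f(x)f(y)\,dx\,dy\le CK^2t^{5/4}R^n.
\]
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Put $q_i=d_i/d_{i-1}$, and let $q\le m^4$ be a small constant depending only on $M$. We may assume that $q_i\le q$ for all $i$. Indeed, discard every $d_i$ with $q_i>q$. This does not decrease $m_D(M)$ and does not increase the remaining ratios. Each discarded distance costs a factor $1/m$, which is at most $e^{C\omega(q_i)}$.

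Put $q_{N+1}=q_N$ and $d_{N+1}=q_Nd_N$. For $0\le i\le N$ let
\[
r_i=\sqrt{d_id_{i+1}},\qquad b_i=\prod_{l=i+1}^N\bigl(m+C_1\omega(q_l)+C_1\omega(q_{l+1})\bigr),
\]
where $C_1$ will be chosen below. By inner regularity it is enough to consider a compact set $A$ avoiding $D$. We claim that
\begin{equation}\label{eq:claim}
\mu(A\cap B(p,r_i))\le b_i\,\mu(B(p,r_i))\qquad\text{for all $p\in M$ and $0\le i\le N$.}
\end{equation}
Integrating the case $i=0$ over $p$ gives $\mu(A)\le(1+Cr_0)b_0$. Since $r_0=q_1^{1/2}\le C\omega(q_1)$, this is the desired bound.

We prove~\eqref{eq:claim} by downward induction. It is trivial for $i=N$. Fix $i\ge1$, assume the claim for all indices $l\ge i$, and fix $p$. The constants below depend neither on $N$ nor on $C_1$. Put
\[
r=r_{i-1},\qquad R=r/d_i=q_i^{-1/2},\qquad s=\max(q_i,q_{i+1})^{1/2},
\]
and note that $r\le1/R\le s\le q^{1/2}$. Use normal coordinates at $p$, divided by $d_i$. Then $A\cap\overline B(p,r)$ becomes a compact set $E\subseteq\overline B(0,R)$. Let $\rho$ be the distance of $M$ in these coordinates, also divided by $d_i$, so that $\rho\ne1$ on $E^2$. By~\eqref{eq:normal}, the function $\rho-|x-y|$ and its first $k$ derivatives are $O(r)$ on $\Omega$.

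Let $f=\one_E/b_i$. It suffices to show that
\begin{equation}\label{eq:goal}
\int f\le\bigl(m+C\omega(s)\bigr)|B(0,R)|.
\end{equation}
Indeed, returning to $\mu$ costs a factor $1+O(r)$, and $\omega(s)\le C\omega(q_i)+C\omega(q_{i+1})$. So~\eqref{eq:goal} gives the claim for $i-1$ if $C_1$ is large enough.

We first verify~\eqref{eq:frostman}. For $i\le l\le N$ put $u_l=(1-C'r)r_l/d_i$, with a suitable constant $C'$. A Euclidean ball of radius $u_l$ that meets $E$ corresponds to a subset of the concentric geodesic ball of radius $r_l$. The induction hypothesis gives
\begin{equation}\label{eq:avg}
f*\phi_{u_l}\le(1+Cr)\,b_l/b_i\le(1+Cr)\,m^{i-l}.
\end{equation}
Given $u\le1$, let $l\ge i$ be the least index with $u_l\le u$, or let $l=N$ if there is none. The mean of $f$ on a ball of radius $u$ is then at most $Cm^{i-l}$. In the first case this follows from~\eqref{eq:avg} by covering, and in the second from $f\le m^{i-N}$. If $l>i$, then
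\[
u<u_{l-1}\le d_{l-1}/d_i\le q^{l-1-i}\le m^{4(l-1-i)}.
\]
So in all cases $m^{i-l}\le m^{-1}u^{-1/4}$, and~\eqref{eq:frostman} holds with a constant $K$ that depends only on $M$.

Now let $\bar f=f*\phi_{u_i}*\phi_s$. Since $u_i\le s$, this function is supported in $B(0,R+1)$. By~\eqref{eq:avg} it is at most $1+Cr$. The kernel $\sigma*\phi_{u_i}*\phi_{u_i}*\phi_s*\phi_s$ is at most $C/s$, and it vanishes unless $\bigl||z|-1\bigr|\le4s$. Hence, by Lemma~\ref{lem:ms},
\[
\iint\bar f(x)\bar f(x+z)\,d\sigma(z)\,dx\le\frac Cs\iint_{\{|\rho-1|\le Cs\}}f(x)f(y)\,dx\,dy\le Cs^{1/4}R^n.
\]
For $U=\{\bar f>s^{1/16}\}$, the double integral in Corollary~\ref{cor:ball} is therefore at most $Cs^{1/8}R^n$. Applying the corollary with $\varepsilon=s^{1/16}$, we get $|U|\le(m+C\omega(s))|B(0,R)|$. Finally,
\[
\int f=\int\bar f\le(1+Cr)|U|+s^{1/16}|B(0,R+1)|,
\]
which proves~\eqref{eq:goal}.
\end{proof}

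The proof of Lemma~\ref{lem:ms} uses H\"ormander's estimate~\cite{Hormander}; see also Chapter~IX of Stein~\cite{Stein}. Let $\Phi$ be real and smooth, and let $b$ be smooth and compactly supported in $\R^e\times\R^e$. Suppose that $\det\partial_X\partial_Y\Phi\ne0$ on the support of $b$. Then, for $\lambda\ge1$,
\begin{equation}\label{eq:hormander}
\Bigl|\iint e^{i\lambda\Phi(X,Y)}b(X,Y)v(X)v'(Y)\,dX\,dY\Bigr|\le C\lambda^{-e/2}\|v\|_2\|v'\|_2.
\end{equation}
The constant is uniform when the support lies in a translate of a fixed compact set on which the determinant is bounded away from zero and finitely many derivatives of $\Phi$ and $b$ are bounded. The device of adding one variable on each side comes from the theory of averaging operators; see Chapter~XI of~\cite{Stein}.

\begin{proof}[Proof of Lemma~\ref{lem:ms}]
Take a smooth $\chi\ge0$ supported in $(-1,1)^n$ with $\sum_{z\in\Z^n}\chi(x-z)=1$. Take a smooth $\psi\ge0$ supported in $(1/2,3/2)$ and equal to $1$ on $[3/4,5/4]$. Fix one of the $O(R^n)$ points $z$ for which $\chi(x-z)f(x)$ is not identically zero, and put $a(x,y)=\chi(x-z)\psi(|x-y|)$. Let $\nu$ be the image under $\rho$ of the measure $a(x,y)f(x)f(y)\,dx\,dy$. We take $\gamma\le1/8$, so it is enough to show that
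\begin{equation}\label{eq:nu}
\nu([1-t,1+t])\le CK^2t^{5/4}.
\end{equation}
We may replace $f$ by its restriction to $B(z,2n+2)$. Then $\|f\|_1\le CK$.

Take a smooth partition of unity $1=\beta_0(u)+\sum_{j\ge1}\beta(2^{-j}u)$ on $\R$, with $\beta_0$ compactly supported and $\beta$ supported in $1/2\le|u|\le2$. Let $\nu=\sum_{j\ge0}\nu_j$ be the corresponding frequency decomposition.
\medskip

\noindent{\it Claim.\enspace On $[0,2]$ we have $|\nu_j|\le CK^22^{-j/4}$ and $|\nu_j'|\le CK^22^{3j/4}$.}
\medskip

\noindent{\it Proof.}\enspace For $j=0$ this holds because $\nu(\R)\le CK^2$. Let $j\ge1$ and $\lambda=2^j$. For $\tau\in[0,2]$,
\[
\nu_j(\tau)=\frac1{2\pi}\iiint\beta(u/\lambda)\,e^{iu(\tau-\rho(x,y))}a(x,y)f(x)f(y)\,du\,dx\,dy.
\]
Substitute $u=\lambda x_0y_0$, with $y_0$ fixed, and then average over $y_0$ against a smooth probability density supported in $[1,2]$. This gives
\[
\nu_j(\tau)=\lambda\int e^{i\lambda\Phi}\,b\,f(x)f(y)\,dx_0\,dx\,dy_0\,dy,\qquad\Phi=x_0y_0\bigl(\tau-\rho(x,y)\bigr).
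\]
Here $b$ is smooth, does not depend on $\lambda$, and is supported where $1/4\le|x_0|\le2$, $1\le y_0\le2$, and $(x,y)$ lies in the support of $a$.

Let $X=(x_0,x)$ and $Y=(y_0,y)$. For $\rho=|x-y|$, in an orthonormal basis whose first vector is $(x-y)/|x-y|$, we have
\[
\partial_X\partial_Y\Phi=\begin{pmatrix}\tau-\rho&y_0\\-x_0&0\end{pmatrix}\oplus\frac{x_0y_0}{|x-y|}\,I_{n-1}.
\]
The determinant is $(x_0y_0)^n|x-y|^{1-n}$. So for our $\rho$ the determinant is bounded away from zero, provided $\gamma$ is small.

Let $J$ be the kernel of $(1-\Delta)^{-n}$, where $\Delta$ is now the Laplacian of $\R^n$. It is positive, has integral $1$, and satisfies $J(x)\le Ce^{-|x|/2}$. Put $f_\lambda=f*\lambda^nJ(\lambda\,\cdot)$, so that $f=(1-\lambda^{-2}\Delta)^nf_\lambda$. By~\eqref{eq:frostman} we have $\|f_\lambda\|_\infty\le CK\lambda^{1/4}$. Also $\|f_\lambda\|_1\le CK$, and hence $\|f_\lambda\|_2^2\le CK^2\lambda^{1/4}$.

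Integrating by parts in $x$ and $y$ replaces $f$ by $f_\lambda$ and $b$ by
\[
e^{-i\lambda\Phi}(1-\lambda^{-2}\Delta_x)^n(1-\lambda^{-2}\Delta_y)^n(e^{i\lambda\Phi}b).
\]
This amplitude is supported in the support of $b$. If $k$ is large enough, the derivatives required in~\eqref{eq:hormander} are bounded uniformly in $\lambda$. Apply~\eqref{eq:hormander} with $e=n+1$ and $v=v'=\one_{[-2,2]}\otimes f_\lambda$. Since $n\ge2$,
\[
|\nu_j(\tau)|\le C\lambda\cdot\lambda^{-(n+1)/2}\cdot K^2\lambda^{1/4}\le CK^2\lambda^{-1/4}.
\]
Differentiating in $\tau$ only inserts the factor $i\lambda x_0y_0$, which gives the second bound.\hfill$\lhd$
\medskip

By the claim, $\nu$ has a continuous density $\varphi$ on $(0,2)$, and
\[
|\varphi(\tau)-\varphi(1)|\le CK^2\sum_{j\ge0}\min\bigl(2^{-j/4},2^{3j/4}|\tau-1|\bigr)\le CK^2|\tau-1|^{1/4}.
\]
Since $E$ is compact and $\rho\ne1$ on $E^2\cap\Omega$, the measure $\nu$ vanishes near $1$. So $\varphi(1)=0$, and~\eqref{eq:nu} follows.
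\end{proof}

\section{The best choice of distances}\label{sec:inf}

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
Part~(1) follows from~\eqref{eq:universal} and from~\eqref{eq:main}, letting all ratios $d_i/d_{i-1}$ tend to zero.

In part~(3), Lemma~\ref{lem:random} gives $m_H(M)\ge c_0^k$. For the upper bound, fix an integer $h$ with $me^{C\omega(2^{-h})}\le1/2$, where $C$ is as in~\eqref{eq:main}. List the dyadic intervals that meet $H$ in decreasing order, and pick a distance of $H$ from every $(h+1)$-st one. This gives $\lfloor k/(h+1)\rfloor$ distances with all ratios at most $2^{-h}$. So $m_H(M)\le2^{-\lfloor k/(h+1)\rfloor}$.

For part~(2) we use weak compactness, as DeCorte and Pikhurko~\cite{DP} and Castro-Silva~\cite{CS} do on the sphere. Let $M$ be a rank-one symmetric space, and let $T_d$ be the operator that averages a function over spheres of radius $d$. The space $L^2(M)$ is an orthogonal sum of finite-dimensional spaces, indexed by $j\ge0$, on which $T_d$ acts as multiplication by
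\[
P^{(\alpha,\beta)}_j(\cos\pi d)\big/P^{(\alpha,\beta)}_j(1).
\]
Here $P_j^{(\alpha,\beta)}$ is a Jacobi polynomial, $\alpha=(n-2)/2\ge\beta$, and $\alpha=\beta$ only for spheres (the parameters are tabulated in~\cite{OV}). For $0<d<1$ these eigenvalues tend to zero, by Theorem~8.21.8 of Szeg\H{o}~\cite{Szego}. For $d=1$ they have absolute value $\binom{j+\beta}j/\binom{j+\alpha}j$. So $T_d$ is compact, unless $d=1$ and $M$ is a sphere.

We claim that if $D$ is finite and $T_d$ is compact for all $d\in D$, then
\begin{equation}\label{eq:add}
\limsup_{t\to0}m_{D\cup\{t\}}(M)\le m\cdot m_D(M).
\end{equation}
Let $t_j\to0$ and let $A_j$ be a compact set avoiding $D\cup\{t_j\}$. After passing to a subsequence, $\one_{A_j}$ converges weakly to some $f\ge0$. By~\eqref{eq:claim} with $N=1$, the density of $A_j$ in every ball of radius $\sqrt{t_j}$ is at most $m+o(1)$. Testing against nonnegative continuous functions shows that $f\le m$ almost everywhere.

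By compactness, $\langle f,T_df\rangle=0$ for $d\in D$. So the set $U$ of density points of $\{f>0\}$ satisfies $\langle\one_U,T_d\one_U\rangle=0$. Suppose that $x,y\in U$ are at distance $d\in D$. The maps $g\mapsto gx$ and $g\mapsto gy$ from the isometry group to $M$ are submersions. Hence each of the conditions $gx\in U$ and $gy\in U$ holds for more than half of the isometries in a small enough ball around the identity. By two-point homogeneity,
\[
\langle\one_U,T_d\one_U\rangle=\int\one_U(gx)\one_U(gy)\,dg>0,
\]
a contradiction. So $U$ avoids $D$, and $\lim\mu(A_j)=\int f\le m\,\mu(U)\le m\cdot m_D(M)$. This proves~\eqref{eq:add}.

Now let $|D|=N$. If~\eqref{eq:add} applies to $D$, then $a_{N+1}\le m\cdot m_D(M)$. Otherwise $M$ is a sphere and $1\in D$; put $D'=D\setminus\{1\}$. Intersecting with a random open hemisphere shows that $m_D(M)\ge m_{D'}(M)/2\ge m\cdot m_{D'}(M)$. Two applications of~\eqref{eq:add} then give $a_{N+1}\le m^2m_{D'}(M)\le m\cdot m_D(M)$. Thus $a_{N+1}\le m\,a_N$, and the limit of $a_N/m^N$ is positive by part~(1).
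\end{proof}

\section{Some questions}\label{sec:questions}

We close with three problems that our arguments do not settle.
\begin{enumerate}
\item Is $c_M=1$ for every rank-one symmetric space of dimension at least $2$? This holds if and only if $m_{\{d\}}(M)\ge m$ for all $d$.

\item Does Theorem~\ref{thm:stab} hold with a power of $\varepsilon$ in place of $\omega(\varepsilon)$? All other errors in Sections~\ref{sec:lower} and~\ref{sec:upper} are powers, so Theorem~\ref{thm:main} would improve in the same way.

\item Is $m_{\{1,t\}}(\R^n)>m^2$ for every $t>0$? This is a case of a problem left open in~\cite{CS}. It asks whether the optimal value can be reached only in the limit of large ratios.
\end{enumerate}

\end{document}
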